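\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\title{Sharp Capacity Asymptotics for the Poisson-Repeat Channel\\
and Related Channels with Many Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of the Poisson-repeat channel is determined asymptotically as the
mean number $\lambda$ of repetitions grows. Over an alphabet of size $q$, it
falls short of $\log q$ by
\[
(1+o(1))\,\frac{\pi(q-1)^2}{q\log q}\,e^{-\sqrt{(\lambda\log q)/2}}
\]
nats per symbol. Previously, the binary capacity was known to tend to one bit,
but the rate of convergence was undetermined. The same law is proved for
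binomial, negative binomial and other repetition rules, with $\lambda$ replaced
by the squared mean of the rule divided by its variance. Uniform inputs attain
the leading term, and their much smaller gap to capacity is also found, with its
exact constant. Finally, it is shown that the leading term does not change when
the output is corrupted by any fixed memoryless channel with distinct rows.
\end{abstract}

\section{Introduction}

We study repeat channels in which every symbol is repeated many times. A repeat
channel independently replaces each input symbol by a random number $R$ of
copies, where $R=0$ is a deletion. The receiver sees the concatenation of the
copies, but not the places where one input symbol ends and the next begins. When
$R$ is Poisson with mean $\lambda$, this is the \emph{Poisson-repeat channel}
of Mitzenmacher and Drinea~\cite{MD06}.

No expression for the capacity of this channel is known, which makes its
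limiting regimes a natural object of study. Small $\lambda$ corresponds to the
deletion channel with deletion probability near one. Large $\lambda$ describes a
receiver that samples much faster than the symbol rate but has no common clock
with the sender. Noisy channels of this type are used to model nanopore
sequencers~\cite{MSV24,RW25}. The question we answer is how much rate is lost to
synchronization when $\lambda$ is large.

\subsection{Previous work}

Mitzenmacher and Drinea~\cite{MD06} gave lower bounds on the capacity of the
Poisson-repeat channel and transferred them to the deletion channel. This
connection remains in use~\cite{Pap26,AD26}. Cheraghchi~\cite{Che19} obtained
analytical upper bounds by convex duality. Kazemi and Duman~\cite{KD23} obtained
numerical bounds by giving side information to the receiver. See~\cite{CR21} for
a survey.

The result closest to ours is due to Cheraghchi and
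Ribeiro~\cite[Appendix~A]{CR19}, who proved that the capacity of the binary
Poisson-repeat channel tends to one bit as $\lambda\to\infty$. Their statement
is qualitative. They also showed that a large mean alone is not enough: for a
geometric rule on $\{0,1,\dots\}$, the capacity is at most $0.73$ bits in the
limit. To our knowledge, the order of the loss for large $\lambda$ had not been
determined.

Sharp asymptotics are known for the deletion channel with small deletion
probability~\cite{KMS10,KM13}. Repeat channels without deletions reduce to
memoryless channels on run lengths~\cite{Mit08}, and the capacities of some such
channels have recently been studied through this reduction~\cite{Kov26,BPCR26}.
Duda, Szpankowski and Grama~\cite{DSG16} considered the estimation of run
lengths from repeated reads. For noisy nanopore channels at high sampling rates,
Rameshwar and Weinberger~\cite{RW25} proposed a decoder based on change-point
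detection. It uses inputs in which a channel state never follows itself, so that
run lengths do not have to be estimated.

\subsection{Our contributions and techniques}

In the first part of the paper, we find the loss exactly to first order
(Theorem~\ref{thm:main}). For the binary Poisson-repeat channel, the capacity in
bits is
\[
1-\Big(\frac{\pi}{2\log^2 2}+o(1)\Big)e^{-\sqrt{(\lambda\log 2)/2}},
\]
where $\log$ is the natural logarithm. The loss is thus far larger than the
deletion probability $e^{-\lambda}$. It comes from long runs. A run of length
$k$ has probability about $q^{-k}$, and it is confused with a run of length
$k\pm1$ with probability about $e^{-\lambda/(8k)}$. The product is largest when
$k$ is of order $\sqrt\lambda$. The converse shows that no code avoids this
loss. We also prove that the best input improves on the uniform one by a
quantity of order $\lambda^{-1/4}e^{-\sqrt{\lambda\log q}}$, and we compute the
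constant.

Our upper bound uses the dual characterization of capacity per unit cost of
Abdel-Ghaffar~\cite{AG93}. The dual distribution has a geometric factor and a
correction $g$, chosen so that the expectation of $g$ under each input matches a
prescribed target. This way of designing dual distributions is due to
Cheraghchi~\cite{Che19}; see also~\cite{CR18,CR19}. In those works $g$ is built
from special functions. Here we take $g$ to be a posterior expectation, which
turns the matching condition into a linear system whose matrix is self-adjoint
and close to the identity. This makes the bound tight to second order.

In the second part, we add memoryless substitution noise and show that the
leading term is unchanged (Theorem~\ref{thm:noise}). As in~\cite{RW25}, the
receiver locates changes of symbol by change-point detection. We must then show
that the errors in these locations are too small to affect the estimation of run
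lengths.

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:known} states the
known results that we use. The capacity bounds are derived in
Section~\ref{sec:bounds}, using estimates proved in Section~\ref{sec:est}.
Section~\ref{sec:noise} treats noise.

\section{Notation}\label{sec:not}

The input alphabet has $q\ge2$ symbols. Rates are in nats per input symbol, and
we set
\[
L=\log q,\qquad \ell=\frac{q}{q-1}.
\]
Fix a random variable $\xi$ on $\{0,1,2,\dots\}$ with mean $m$, variance
$\sigma^2>0$, and $\E[e^{x\xi}]<\infty$ for some $x>0$. We assume that $\xi$ is
aperiodic: the differences between points of its support have greatest common
divisor one. The number of copies $R$ is the sum of $t$ independent copies of
$\xi$. If $\xi$ is $\Poi(1)$, we allow any real $t>0$ and take $R$ to be
$\Poi(t)$. Put
\[
M=\E[R]=tm,\qquad \Lambda=\frac{M^2}{\mathrm{Var}(R)}=\frac{tm^2}{\sigma^2}.
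\]
For the Poisson-repeat channel, $\Lambda=\lambda$. If each symbol is sent $t$
times through a deletion channel with deletion probability $d\in(0,1)$, then
$R$ is binomial and $\Lambda=t(1-d)/d$. A geometric $\xi$ gives a negative
binomial rule.

A \emph{run} is a maximal block of equal input symbols. A run of length $k$
produces $Y_k$ output symbols, where $Y_k$ is a sum of $k$ independent copies of
$R$. We write $p_k$ for the probability mass function of $Y_k$. The input of
length $n$ is $X^n$, and the channel output is $Z$. The capacity is $C$, and $U$
is the lower limit of $I(X^n;Z)/n$ for uniform $X^n$.

Unless stated otherwise, asymptotic notation refers to $t\to\infty$, with $q$
and $\xi$ fixed. The letter $c$ denotes a positive constant that may change
between occurrences. The block length $n$ always tends to infinity first, and
$O_t(\cdot)$ and $o_t(\cdot)$ refer to that limit.

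\section{Previously known results}\label{sec:known}

Dobrushin~\cite{Dob67} considered channels on finite alphabets that replace each
input symbol independently by a random string of finite and positive expected
length. He proved that their capacity equals
$\lim_{n}\frac1n\max_{X^n}I(X^n;Z)$. This covers all channels in this paper. We
also use the standard duality bound
\begin{equation}\label{eq:dual}
I(X;V)\le \E\big[\KL(V_X\|Q^*)\big],
\end{equation}
where $V_x$ is the law of $V$ given $X=x$, and $Q^*$ is any measure of total
mass at most one.

Let $\Phi(x)=\sup_\theta(\theta x-\log\E[e^{\theta\xi}])$. This function is
convex, and for some real $\gamma$ it satisfies
\begin{equation}\label{eq:Phi}
\Phi(m+x)=\frac{x^2}{2\sigma^2}+\gamma x^3+O(x^4)\qquad(x\to0).
\end{equation}
Hence $\Phi(m+x)\ge c\min(x^2,|x|)$ for all $x$. Chernoff's bound now gives the
following lemma.

\begin{lem}\label{lem:tail}
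There is $c_0>0$ such that, for all $k\ge1$ and $z>0$,
\[
\Pr[|Y_k-Mk|\ge Mz]\le 2\exp\big(-c_0\Lambda\min(z^2/k,z)\big).
\]
If $z/k\to0$, the same probability is at most
$2\exp(-(1-o(1))\Lambda z^2/(2k))$.
\end{lem}

The next lemma is Richter's local limit theorem for lattice variables. For
$\xi=\Poi(1)$ and real $t$, it is Stirling's formula.

\begin{lem}[{\cite{Ric57}; see \cite[Chapter 7]{IL71}}]\label{lem:local}
Suppose that $tk\to\infty$ and $\epsilon\to0$. Uniformly over integers $y$ with
$|y/(tk)-m|\le\epsilon$,
\[
p_k(y)=\frac{1+o(1)}{\sqrt{2\pi\sigma^2tk}}
\exp\Big(-tk\,\Phi\Big(\frac{y}{tk}\Big)\Big).
\]
\end{lem}

\section{The proposed bounds}\label{sec:bounds}

\subsection{The run-length channel and its dual}

We first give the receiver side information about runs, as is customary for
deletion-type channels~\cite{DMP07,Mit08}. Let $V$ be the list that contains,
for each input run in order, its symbol and the number of output symbols it
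produced. This number may be zero. The output $Z$ is a function of $V$.

\begin{lem}[\cite{AG93,Mit08}, adapted]\label{lem:dual}
Let $Q'$ be a measure on $\{0,1,\dots\}$ of total mass at most one, and let
$\nu$ be a real number. If
\[
\log(q-1)+\KL(p_k\|Q')\le \nu k\qquad\text{for all }k\ge1,
\]
then $C\le\nu$.
\end{lem}
\begin{proof}
Consider a list with $r\le n$ entries, distinct consecutive symbols, and output
lengths $y_1,\dots,y_r$. Give it the mass
\[
Q^*=\frac{1}{nq(q-1)^{r-1}}\prod_{i=1}^rQ'(y_i).
\]
These masses sum to at most one. If $x$ has run lengths $k_1,\dots,k_r$, then
\begin{equation}\label{eq:sumruns}
\KL(V_x\|Q^*)=\log(n\ell)+\sum_{i=1}^r\big(\log(q-1)+\KL(p_{k_i}\|Q')\big).
\end{equation}
This is at most $\log(n\ell)+\nu n$. Apply~\eqref{eq:dual} and
$I(X^n;Z)\le I(X^n;V)$.
\end{proof}

For lower bounds, we use inputs with independent run lengths of law $w$. The
first symbol is uniform, each later run takes a uniform symbol different from
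the previous one, and the sequence is cut after $n$ symbols. The uniform input
corresponds to the law
\[
P(k)=(q-1)q^{-k},\qquad k\ge1,
\]
whose mean is $\ell$. The following reduction is proved in
Appendix~\ref{app:red}.

\begin{lem}\label{lem:ach}
Suppose that $w(k)q^k$ is bounded above and $w(k)q^{2k}$ is bounded away from
zero. Let $K$ have law $w$, and put
\[
J(w)=L-\frac{\KL(w\|P)+H(K\mid Y_K)}{\E[K]}.
\]
Then every limit point of $I(X^n;Z)/n$ lies between $J(w)-O(e^{-c\Lambda})$ and
$J(w)$. The error term does not depend on $w$.
\end{lem}

\subsection{The equivocation of a run}

Let $Q=\sum_kP(k)p_k$, and let $P(k\mid y)=P(k)p_k(y)/Q(y)$ on the support of
$Q$. The equivocation of a run of length $k$ is
\begin{equation}\label{eq:h}
h_k=\E[-\log P(k\mid Y_k)]=-\log P(k)-\KL(p_k\|Q).
\end{equation}
The two expressions show that $0\le h_k\le kL$. Our bounds depend on its first
two moments,
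\[
\Delta_1=\sum_kP(k)h_k,\qquad \Delta_2=\sum_kP(k)h_k^2.
\]
Let $k_0=\lfloor\Lambda^{2/3}\rfloor$ and $\eta=\max_{k\le k_0}h_k$. We prove
the next lemma in Section~\ref{sec:est}.

\begin{lem}\label{lem:est}
We have $\eta=o(1)$ and
\begin{align*}
\Delta_1&=(1+o(1))\,\frac{\pi(q-1)}{L}\,e^{-\sqrt{\Lambda L/2}},\\
\Delta_2&=(1+o(1))\,\frac{\pi^{3/2}(q-1)(\sqrt q+1)^2}{\sqrt{2q}\,L^{5/4}}\,
\Lambda^{-1/4}e^{-\sqrt{\Lambda L}}.
\end{align*}
\end{lem}

In particular, $\Delta_2=o(\Delta_1)$ and $\Delta_1=o(\sqrt{\Delta_2})$. Since
$h_k\le kL$ and $k_0$ is much larger than $\sqrt\Lambda$, it follows that
\begin{equation}\label{eq:small}
\Delta_1^2,\quad \Delta_1\sqrt{\Delta_2},\quad e^{-c\Lambda},\quad
\sum_{k>k_0}P(k)h_k,\quad \sum_kP(k)h_k^3\qquad\text{are all }o(\Delta_2).
\end{equation}
For the last sum, the terms with $k\le k_0$ contribute at most $\eta\Delta_2$.

\subsection{A capacity lower bound}

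Lemma~\ref{lem:ach} with $w=P$ gives
\begin{equation}\label{eq:U}
U=L-\Delta_1/\ell+O(e^{-c\Lambda}).
\end{equation}
To do better, we make ambiguous runs slightly rarer, as in one step of the
Blahut--Arimoto algorithm~\cite{Ari72,Bla72}. Let
\[
w(k)=\frac{P(k)e^{-h_k}}{\Omega},\qquad \Omega=\sum_kP(k)e^{-h_k}\le1.
\]
This law satisfies the hypotheses of Lemma~\ref{lem:ach}, because
$0\le h_k\le kL$. Let $K$ have law $w$. Using $P(k\mid y)$ in place of the true
posterior can only increase the expected logarithmic loss, so
$H(K\mid Y_K)\le\E[h_K]$. Also, $\KL(w\|P)=-\E[h_K]-\log\Omega$. Therefore
\[
J(w)\ge L+\frac{\log\Omega}{\E[K]}.
\]
Taylor's formula and~\eqref{eq:small} give
$-\log\Omega=\Delta_1-\Delta_2/2+o(\Delta_2)$. By the Cauchy--Schwarz
inequality,
\[
\E[K]\ge\sum_kP(k)\,k\,(1-h_k)\ge\ell-O(\sqrt{\Delta_2}).
\]
Using~\eqref{eq:small} once more, we conclude that
\begin{equation}\label{eq:lower}
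C\ge L-\frac{\Delta_1-\Delta_2/2}{\ell}-o(\Delta_2).
\end{equation}

\subsection{A matching upper bound}

For a bounded function $g$ and a number $\tau\ge0$, consider the measure
\[
Q'(y)=Q(y)\exp\big(-g(y)+\tau y/M\big).
\]
From~\eqref{eq:h} and $\E[Y_k]=Mk$, we obtain
\[
\log(q-1)+\KL(p_k\|Q')=(L-\tau)k+\E[g(Y_k)]-h_k.
\]
Thus Lemma~\ref{lem:dual} yields $C\le L-\tau$, provided that $Q'$ has mass at
most one and
\begin{equation}\label{eq:feas}
\E[g(Y_k)]\le h_k\qquad\text{for all }k\ge1.
\end{equation}
We now construct $g$ so that~\eqref{eq:feas} is an equality for $k\le k_0$.

\begin{lem}\label{lem:g}
For large $t$ there is a function $g$ that satisfies~\eqref{eq:feas} and
$|g|\le2\eta$. Moreover, if $Y$ has law $Q$, then
\[
\E[g(Y)]\ge\Delta_1-o(\Delta_2),\qquad \E[g(Y)^2]\le(1+o(1))\Delta_2.
\]
\end{lem}
\begin{proof}
Define the stochastic matrix $T_{kj}=\E[P(j\mid Y_k)]$. The quantity
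\[
P(k)T_{kj}=\sum_yQ(y)P(k\mid y)P(j\mid y)
\]
is symmetric in $k$ and $j$. Since $1-x\le-\log x$, we also have
$1-T_{kk}\le h_k$.

Let $T_0$ be the restriction of $T$ to indices at most $k_0$. The absolute row
sums of $I-T_0$ are at most $2\eta$, and hence so is its spectral radius. This
matrix is self-adjoint for the inner product with weights $P(k)$. Its operator
norm for that inner product is therefore also at most $2\eta$. Assume that
$\eta\le1/4$. Then the system $T_0v=(h_k)_{k\le k_0}$ has a solution, and
\[
\max_k|v_k|\le\frac{\eta}{1-2\eta}\le2\eta,\qquad
\sum_kP(k)v_k^2\le\frac{\Delta_2}{(1-2\eta)^2}.
\]
Set $v_k=0$ for $k>k_0$, and define
\[
g(y)=\sum_jP(j\mid y)\,v_j.
\]
Then $|g|\le2\eta$ and $\E[g(Y_k)]=(Tv)_k$. For $k\le k_0$, this equals $h_k$.
For $k>k_0$, we have $v_k=0$, and so
\[
|(Tv)_k|\le2\eta(1-T_{kk})\le h_k.
\]
This proves~\eqref{eq:feas}. It also gives
$\E[g(Y)]\ge\Delta_1-2\sum_{k>k_0}P(k)h_k$, which is $\Delta_1-o(\Delta_2)$
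by~\eqref{eq:small}. Finally, Jensen's inequality gives
$\E[g(Y)^2]\le\sum_kP(k)v_k^2$.
\end{proof}

It remains to choose $\tau$. For small $x\ge0$ we have
$\log\E[e^{x\xi}]\le2mx$. Hence, for $Y$ with law $Q$ and large $t$,
\[
\E\big[e^{LY/(4M)}\big]\le\sum_kP(k)e^{kL/2}=O(1).
\]
Let $0\le\tau\le\Delta_1$ and $G=e^{\tau Y/M}-1\ge0$. The last bound and
$\E[Y]=M\ell$ give $\E[G]=\tau\ell+O(\tau^2)$ and $\E[G^2]=O(\tau^2)$. We use the
inequalities
\[
e^{-g}\le1-g+\tfrac12e^{2\eta}g^2\qquad\text{and}\qquad e^{-g}\le1+2|g|.
\]
With Lemma~\ref{lem:g}, the Cauchy--Schwarz inequality and~\eqref{eq:small},
they show that
\begin{align*}
\sum_yQ'(y)&=\E[e^{-g(Y)}]+\E[e^{-g(Y)}G]\\
&\le1-\Delta_1+\tfrac12\Delta_2+o(\Delta_2)+\tau\ell
+O\big(\tau^2+\tau\sqrt{\Delta_2}\big)\\
&\le1-\Delta_1+\tfrac12\Delta_2+\tau\ell+o(\Delta_2),
\end{align*}
uniformly in $\tau\in[0,\Delta_1]$. The mass is therefore at most one for some
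$\tau=(\Delta_1-\Delta_2/2)/\ell-o(\Delta_2)$, which lies in this interval.
Together with~\eqref{eq:U} and~\eqref{eq:lower}, this proves the following
result.

\begin{thm}\label{thm:two}
We have
\[
C=L-\frac{\Delta_1-\Delta_2/2}{\ell}+o(\Delta_2),\qquad
U=L-\frac{\Delta_1}{\ell}+O(e^{-c\Lambda}).
\]
\end{thm}

\subsection{The closed-form asymptotics}

Substituting Lemma~\ref{lem:est} into Theorem~\ref{thm:two} gives our main
result.

\begin{thm}\label{thm:main}
As $t\to\infty$,
\begin{align*}
\log q-C&=(a_q+o(1))\,e^{-\sqrt{(\Lambda\log q)/2}},\\
C-U&=(b_q+o(1))\,\Lambda^{-1/4}e^{-\sqrt{\Lambda\log q}},
\end{align*}
where
\[
a_q=\frac{\pi(q-1)^2}{q\log q},\qquad
b_q=\Big(\frac{\pi}{2q}\Big)^{3/2}\frac{(q-1)^2(\sqrt q+1)^2}{(\log q)^{5/4}}.
\]
In particular, this holds for the Poisson-repeat channel with $\Lambda=\lambda$.
\end{thm}

The constants do not depend on $\xi$. In the binary case, $a_2\approx2.27$ and
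$b_2\approx6.41$. Inverting the first formula shows that the capacity is
$\log q-\epsilon$, with $\epsilon\to0$, when
$\Lambda=\frac{2}{\log q}\big(\log(a_q/\epsilon)+o(1)\big)^2$. The theorem is
purely asymptotic, and we have not made the $o(1)$ terms explicit.

\section{Estimating the equivocation}\label{sec:est}

In this section we prove Lemma~\ref{lem:est}. Fix a small constant $\alpha>0$,
depending only on $q$ and $\xi$. Every condition that we place on $\alpha$, here
and in Section~\ref{sec:noise}, is an upper bound. Let $\cK$ be the set of
integers in $[\alpha\sqrt\Lambda,\sqrt\Lambda/\alpha]$. All estimates for
$k\in\cK$ are uniform in $k$. Write
\[
r_{kj}(y)=\frac{P(j)p_j(y)}{P(k)p_k(y)},\qquad\text{so that}\qquad
h_k=\E\Big[\log\Big(1+\sum_{j\ne k}r_{kj}(Y_k)\Big)\Big].
\]

\subsection{Short runs and distant competitors}

Let $\BC(j,k)=\sum_y\sqrt{p_j(y)p_k(y)}$. Since $\log(1+x)\le\sqrt x$,
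\begin{equation}\label{eq:bc}
\E[\log(1+r_{kj}(Y_k))]\le q^{(k-j)/2}\,\BC(j,k).
\end{equation}
Put $z=|j-k|/2$. Splitting the sum at $y=M(j+k)/2$ and applying the
Cauchy--Schwarz inequality to each part gives
\begin{equation}\label{eq:split}
\BC(j,k)\le\Pr[|Y_j-Mj|\ge Mz]^{1/2}+\Pr[|Y_k-Mk|\ge Mz]^{1/2}.
\end{equation}
For $j\ne k$ we have $z\le\max(j,k)\le4zk$. Lemma~\ref{lem:tail} therefore gives
\[
\BC(j,k)\le3e^{-c_1\Lambda|j-k|/k},\qquad c_1=c_0/16.
\]
If $k\le k_0$, then $\Lambda/k\ge\Lambda^{1/3}$. For each fixed $i\ge1$, summing
a geometric series yields
\begin{equation}\label{eq:geo}
\sum_{j:\,|j-k|\ge i}q^{(k-j)/2}\,\BC(j,k)=O(e^{-ic_1\Lambda/k}).
\end{equation}

The function $\log(1+x)$ is subadditive, so the case $i=1$ gives
$h_k=O(e^{-c_1\Lambda/k})$ for $k\le k_0$. This proves that $\eta=o(1)$. Using
this bound for $k<\alpha\sqrt\Lambda$, and $h_k\le kL$ for
$k>\sqrt\Lambda/\alpha$, we find for small enough $\alpha$ that
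\begin{equation}\label{eq:outside}
\sum_{k\notin\cK}P(k)(h_k+h_k^2)=O(e^{-2\sqrt{\Lambda L}}).
\end{equation}

Now let $k\in\cK$, and fix $i>1/(4c_1)$. For $2\le|j-k|<i$ we have $z\ge1$.
In this range,~\eqref{eq:split} and the second part of Lemma~\ref{lem:tail} give
$\BC(j,k)\le3e^{-(1-o(1))\Lambda/(4k)}$. Combining this with~\eqref{eq:bc}
and~\eqref{eq:geo}, we obtain
\begin{equation}\label{eq:far}
\sum_{j:\,|j-k|\ge2}\E[\log(1+r_{kj}(Y_k))]=O(e^{-\Lambda/(5k)}).
\end{equation}

\subsection{Adjacent lengths}

Let $\cB_k$ be the set of integers in $[Mk,M(k+1))$. Put $\kappa=k+\frac12$ and
\[
A_k=\sqrt{2\pi\kappa/\Lambda}\;e^{-\Lambda/(8\kappa)}.
\]

\begin{lem}\label{lem:adj}
Let $k\in\cK$ or $k+1\in\cK$. There is $\beta_k=O(1)$ with the following
property. Define the affine function
\[
u_k(y)=\frac{\Lambda}{\kappa}\Big(\frac yM-\kappa\Big)+\beta_k.
\]
Then, both for $u=u_k$ and for $u=\log r_{k,k+1}$,
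\begin{align*}
\sum_{y\in\cB_k}p_k(y)\log(1+e^{u(y)})&=(1+o(1))\,q^{-1/2}A_k,\\
\sum_{y\in\cB_k}p_{k+1}(y)\log(1+e^{-u(y)})&=(1+o(1))\,q^{1/2}A_k.
\end{align*}
\end{lem}
\begin{proof}
Write $y=M(\kappa+z)$ with $|z|\le\frac12$. Put $\rho=\Lambda/\kappa^2=O(1)$ and
$\gamma'=\gamma m\sigma^2$. Lemma~\ref{lem:local} applies to $p_k(y)$ and
$p_{k+1}(y)$. Call the two exponents $E_k$ and $E_{k+1}$, so that
$E_j=tj\,\Phi(y/(tj))$. Since $\Lambda/\kappa^3=o(1)$, the
expansion~\eqref{eq:Phi} gives
\begin{align*}
E_k&=\frac{\Lambda(z+\frac12)^2}{2\kappa}
+\rho\Big(\tfrac14(z+\tfrac12)^2+\gamma'(z+\tfrac12)^3\Big)+o(1),\\
E_{k+1}&=\frac{\Lambda(z-\frac12)^2}{2\kappa}
+\rho\Big(-\tfrac14(z-\tfrac12)^2+\gamma'(z-\tfrac12)^3\Big)+o(1).
\end{align*}
Let $r=r_{k,k+1}=p_{k+1}/(qp_k)$ and $\beta_k=\rho(\frac18+\frac{\gamma'}4)-L$.
Taking the difference and the average of the two exponents, we find
\begin{align}
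\log r(y)&=u_k(y)+O(z^2)+o(1),\label{eq:llr}\\
\sqrt{p_k(y)p_{k+1}(y)}&=\frac{e^{-\Lambda/(8\kappa)}}{\sqrt{2\pi\sigma^2t\kappa}}
\exp\Big(-\frac{\Lambda z^2}{2\kappa}+O(|z|)+o(1)\Big).\label{eq:gm}
\end{align}

Let $\psi(x)=e^{-x/2}\log(1+e^x)$. Then $\psi(x)=O(e^{-|x|/4})$, and integration
by parts gives
\[
\int_{-\infty}^\infty\psi(x)\,dx=\int_0^\infty\frac{\log(1+x)}{x^{3/2}}\,dx
=2\int_0^\infty\frac{dx}{\sqrt x\,(1+x)}=2\pi.
\]
The two summands in the lemma are, respectively,
\[
q^{-1/2}\sqrt{p_kp_{k+1}}\;e^{(u-\log r)/2}\,\psi(u)\qquad\text{and}\qquad
q^{1/2}\sqrt{p_kp_{k+1}}\;e^{(\log r-u)/2}\,\psi(-u).
\]
The last exponential in~\eqref{eq:gm} is $O(1)$ on $\cB_k$. So are the
differences between $u$, $u_k$ and $\log r$, by~\eqref{eq:llr}. When $u_k(y)$
stays in a bounded set, we have $z=O(\Lambda^{-1/2})$. In that case the
exponential tends to one and the differences tend to zero.

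As $y$ ranges over $\cB_k$, the values $u_k(y)$ form a grid of mesh
$\Lambda/(\kappa M)=o(1)$, whose ends tend to $\pm\infty$. Both sums are thus
Riemann sums, dominated by a constant multiple of $e^{-|u_k|/4}$. Apart from the
factors $q^{\mp1/2}$, each of them equals
\[
(1+o(1))\,\frac{e^{-\Lambda/(8\kappa)}}{\sqrt{2\pi\sigma^2t\kappa}}\cdot
\frac{\kappa M}{\Lambda}\cdot2\pi=(1+o(1))A_k,
\]
where we used $M=\sqrt{\Lambda\sigma^2t}$.
\end{proof}

\subsection{Summing over run lengths}

Let $k\in\cK$. The sets $\cB_{k-1}$ and $\cB_k$ are disjoint. To bound $h_k$
from below, keep only the term $r_{k,k+1}$ on $\cB_k$ and only the term
$r_{k,k-1}=1/r_{k-1,k}$ on $\cB_{k-1}$. Then apply Lemma~\ref{lem:adj}.

To bound $h_k$ from above, use subadditivity and~\eqref{eq:far}. We must also
bound the contribution of $r_{k,k+1}$ outside $\cB_k$. As in~\eqref{eq:bc}
and~\eqref{eq:split}, it is at most
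\[
\Pr[Y_{k+1}<Mk]^{1/2}+\Pr[Y_k\ge M(k+1)]^{1/2}=O(e^{-\Lambda/(5k)}).
\]
The same order of bound holds for $r_{k,k-1}$ outside $\cB_{k-1}$. Since
$e^{-\Lambda/(5k)}=o(A_k)$, the upper and lower bounds agree:
\begin{equation}\label{eq:hk}
h_k=(1+o(1))\big(q^{-1/2}A_k+q^{1/2}A_{k-1}\big),\qquad k\in\cK.
\end{equation}

We finish with Laplace's method. Let $B\in\{\Lambda/8,\Lambda/4\}$. The convex
function $Lx+B/x$ attains its minimum $2\sqrt{BL}$ at $x_*=\sqrt{B/L}$, where
its second derivative is $2L/x_*$. For small $\alpha$, the ratio
$x_*/\sqrt\Lambda$ is a fixed point of $(\alpha,1/\alpha)$. The width of the
peak is of order $\Lambda^{1/4}$, which tends to infinity. Hence, for every
positive continuous function $F$ on $(0,\infty)$,
\begin{equation}\label{eq:lap}
\sum_xF(x/\sqrt\Lambda)\,e^{-Lx-B/x}
=(1+o(1))\,F(x_*/\sqrt\Lambda)\sqrt{\pi x_*/L}\;e^{-2\sqrt{BL}},
\end{equation}
where $x$ ranges over $\cK$ or over $\cK\pm\frac12$.

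For $\Delta_1$, note that
$P(k)q^{-1/2}=P(k+1)q^{1/2}=(q-1)q^{-\kappa}$. The two terms of~\eqref{eq:hk}
therefore contribute equally to first order. By~\eqref{eq:outside}
and~\eqref{eq:lap} with $x_*=\sqrt{\Lambda/(8L)}$,
\[
\Delta_1=(1+o(1))\,2(q-1)\sqrt{\frac{2\pi}{\Lambda}}\;x_*\sqrt{\frac\pi L}\;
e^{-\sqrt{\Lambda L/2}}
=(1+o(1))\frac{\pi(q-1)}{L}e^{-\sqrt{\Lambda L/2}}.
\]

For $\Delta_2$, expand $\Lambda/(8k\pm4)$ in~\eqref{eq:hk} to get
\[
h_k=(1+o(1))\sqrt{2\pi k/\Lambda}\;e^{-\Lambda/(8k)}
\Big(q^{-1/2}e^{\Lambda/(16k^2)}+q^{1/2}e^{-\Lambda/(16k^2)}\Big).
\]
Now $x_*=\sqrt{\Lambda/(4L)}$, and at $k=x_*$ the last factor equals
$q^{-1/4}+q^{1/4}$. Thus~\eqref{eq:outside} and~\eqref{eq:lap} give
\[
\Delta_2=(1+o(1))(q-1)\frac{2\pi}{\Lambda}\big(q^{-1/4}+q^{1/4}\big)^2
x_*^{3/2}\sqrt{\frac\pi L}\;e^{-\sqrt{\Lambda L}}.
\]
This simplifies to the stated expression, and Lemma~\ref{lem:est} is proved.

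\section{Repeat channels with substitution noise}\label{sec:noise}

Suppose now that every output symbol passes independently through a fixed
channel $W$ with a finite output alphabet. We assume that the rows
$W(\cdot\mid a)$ are pairwise distinct. In this section $Z$ is the noisy output,
and constants may depend on $W$. Write $C_W$ and $U_W$ for the capacity and the
rate of the uniform input.

We have $U_W\le C_W\le C$, so only a lower bound on $U_W$ is needed. Let the
input be an infinite uniform sequence. Its $i$th run has symbol $S_i$ and length
$K_i$, and produces $N_i$ output symbols. Put $B_i=N_1+\dots+N_i$ and $B_0=0$.
We first show that, with very little help, the receiver can estimate every $N_i$
with an error of constant order.

\begin{lem}\label{lem:seg}
There are discrete random variables $\mu_i$ and integer estimates $\hat N_i$
with the following properties, uniformly in $i\ge1$.
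\begin{enumerate}
\item $S_{i+1}$ and $\hat N_i$ are determined by $S_1,\mu_1,\dots,\mu_i$ and
$Z_1,\dots,Z_{B_{i+1}}$, without knowledge of $B_{i+1}$.
\item $H(\mu_i)=O(e^{-c\Lambda})$.
\item $|\hat N_i-N_i|\le M/5$, and
$\E[e^{c_2|\hat N_i-N_i|}\mid K_i,N_i]=O(1)$ for a constant $c_2>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s=\lfloor M/10\rfloor$. The \emph{window at $v$} consists of
$Z_{v+1},\dots,Z_{v+s}$. Let $\epsilon_W$ be one third of the smallest total
variation distance between two rows of $W$. A window is \emph{$a$-typical} if
its empirical distribution is within $\epsilon_W$ of $W(\cdot\mid a)$. No window
is typical for two symbols.

Call $i$ \emph{good} if, for both $j=i$ and $j=i+1$, we have $N_j\ge3s$ and
every window inside the output of run $j$ is $S_j$-typical. By
Lemma~\ref{lem:tail}, Hoeffding's inequality and a union bound over windows, the
probability $p$ that $i$ is not good satisfies
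\[
p\le2\Pr[R<3s]+O(M\ell e^{-cs})=O(e^{-c\Lambda}).
\]

We define estimates $\hat B_i$ with $|\hat B_i-B_i|\le s$ by induction, starting
from $\hat B_0=0$. If $i$ is not good, let
$\mu_i=(B_i-\hat B_{i-1},S_{i+1})$ and $\hat B_i=B_i$. If $i$ is good, let
$\mu_i=0$ and proceed as follows.

Let $v$ be the first position at least $\hat B_{i-1}+s$ whose window is not
$S_i$-typical. The search starts in $[B_{i-1},B_i-s]$, where all windows are
$S_i$-typical. The window at $B_i$ is not $S_i$-typical. Hence
$B_i-s<v\le B_i$. The window at $v+s$ lies inside the output of run $i+1$, and
so it identifies $S_{i+1}$.

For each pair of distinct symbols, fix a function on the output alphabet with
mean $-1$ under the first row and mean $+1$ under the second. Let $f$ be this
function for the pair $(S_i,S_{i+1})$. Let $\hat B_i$ be the smallest
$b\in[v,v+s]$ that minimizes $\sum_{v<j\le b}f(Z_j)$. This interval contains
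$B_i$, so $|\hat B_i-B_i|\le s$. No position after $B_i+2s\le B_{i+1}$ has been
read. With $\hat N_i=\hat B_i-\hat B_{i-1}$, the first property follows, and
$|\hat N_i-N_i|\le2s\le M/5$.

For the second property, recall that a non-negative integer variable of mean $x$
has entropy at most $1+\log(1+x)$. We have
$0\le B_i-\hat B_{i-1}+s\le N_i+2s$. Conditioned on $i$ not being good, the mean
of this variable is $O(M/p)$. Hence
$H(\mu_i)=O(p\log(M/p))=O(e^{-c\Lambda})$.

For the third property, condition on all the triples $(S_j,K_j,N_j)$. If
$\min(N_i,N_{i+1})<3s$, then $\hat B_i=B_i$. Otherwise, let $1\le d\le s$. Since
$B_i$ was a candidate in the minimization,
\[
\hat B_i=B_i+d\ \Longrightarrow\sum_{B_i<j\le B_i+d}f(Z_j)\le0,\qquad
\hat B_i=B_i-d\ \Longrightarrow\sum_{B_i-d<j\le B_i}f(Z_j)\ge0.
\]
These are sums of $d$ independent bounded terms, with means $d$ and $-d$
respectively. Hoeffding's inequality bounds each probability by $e^{-cd}$. The
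exponential moment bound now follows from the Cauchy--Schwarz inequality,
applied to the errors at $B_{i-1}$ and $B_i$.
\end{proof}

Next, we show that such errors do not affect the equivocation to first order.

\begin{lem}\label{lem:robust}
Uniformly in $i$, we have $H(K_i\mid\hat N_i)\le(1+o(1))\Delta_1$.
\end{lem}
\begin{proof}
We drop the index $i$. Given $K=k$, the variable $N$ has law $p_k$. Extend the
definition of $u_j$ in Lemma~\ref{lem:adj} to all $j\ge0$, taking $\beta_j=0$ in
the remaining cases. For $y\in\cB_j$, let
\[
P_0(j\mid y)=\frac1{1+e^{u_j(y)}},\qquad P_0(j+1\mid y)=\frac1{1+e^{-u_j(y)}},
\]
and let $P_0$ vanish otherwise. Put $\zeta=e^{-\sqrt{\Lambda L}}$ and
$P_1(k\mid y)=(1-\zeta)P_0(k\mid y)+\zeta P(k)$. For each $y$, this has total
mass at most one. Therefore $H(K\mid\hat N)\le\E[-\log P_1(K\mid\hat N)]$, and
\begin{equation}\label{eq:loss}
-\log P_1(k\mid y)\le
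\min\big(2\zeta-\log P_0(k\mid y),\ \sqrt{\Lambda L}+kL\big).
\end{equation}
Note that $\zeta=o(\Delta_1)$.

We use the second bound in~\eqref{eq:loss} on the following three events:
\begin{itemize}
\item $K>\sqrt\Lambda/\alpha$;
\item $K<\alpha\sqrt\Lambda$ and $|N-MK|\ge M/4$;
\item $K\in\cK$ and $|N-MK|\ge4M/5$.
\end{itemize}
For small $\alpha$, the first two contribute $o(\Delta_1)$, by the geometric
tail of $P$ and by Lemma~\ref{lem:tail}. Given $K=k\in\cK$, the third has
probability at most $2e^{-0.3\Lambda/k}$. Since
$kL+0.3\Lambda/k\ge\sqrt{1.2\Lambda L}$, it also contributes $o(\Delta_1)$.

Outside these events, we use the first bound. If $K=k<\alpha\sqrt\Lambda$, then
$|\hat N-Mk|<9M/20$. Hence $-\log P_0(k\mid\hat N)=O(e^{-\Lambda/(30k)})$, which
is $o(\Delta_1)$ for small $\alpha$.

If $K=k\in\cK$, then $\hat N\in\cB_{k-1}\cup\cB_k$. Hence
$-\log P_0(k\mid\hat N)\le\phi_k(\hat N)$, where
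\[
\phi_k(y)=\log(1+e^{u_k(y)})+\log(1+e^{-u_{k-1}(y)}).
\]
The slopes of $u_k$ and $u_{k-1}$ are at most some $\theta=O(\Lambda^{-1/2})$.
Since $\log(1+ax)\le a\log(1+x)$ for $a\ge1$, we have
$\phi_k(\hat N)\le e^{\theta|\hat N-N|}\phi_k(N)$. By Jensen's inequality and
Lemma~\ref{lem:seg},
\[
\E[e^{\theta|\hat N-N|}\mid K,N]\le
\E[e^{c_2|\hat N-N|}\mid K,N]^{\theta/c_2}=1+o(1).
\]
It thus suffices to sum $p_k\phi_k$ over $\cB_{k-1}\cup\cB_k$. The first term of
$\phi_k$ is $O(e^{-\Lambda/(2k+1)})=o(A_k)$ on $\cB_{k-1}$, and so is the second
term on $\cB_k$. The remaining two sums are those of Lemma~\ref{lem:adj}.
By~\eqref{eq:hk}, the total is $(1+o(1))h_k$. Averaging over $k$ completes the
proof.
\end{proof}

\begin{thm}\label{thm:noise}
For every fixed $W$ with a finite output alphabet and pairwise distinct rows,
both $\log q-C_W$ and $\log q-U_W$ equal
\[
(a_q+o(1))\,e^{-\sqrt{(\Lambda\log q)/2}}.
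\]
\end{thm}
\begin{proof}
Let $X^n$ consist of the first $n$ input symbols, and let $Z$ be its noisy
output. Put $r=\lfloor n/\ell-n^{2/3}\rfloor$. Consider the event
\[
\mathcal G=\{K_1+\dots+K_{r+1}\le n,\ \ K_1+\dots+K_r\ge n-2\ell n^{2/3}\}.
\]
By Chebyshev's inequality, its probability tends to one as $n\to\infty$. On
$\mathcal G$, Lemma~\ref{lem:seg} shows that $Z$ and $S_1,\mu_1,\dots,\mu_r$
determine $(S_i,\hat N_i)_{i\le r}$. Also on $\mathcal G$, the input $X^n$ is
determined by $(S_i,K_i)_{i\le r}$ and its last $\lceil2\ell n^{2/3}\rceil$
symbols. Conditioning on the indicator of $\mathcal G$, we obtain
\begin{align*}
H(X^n\mid Z)&\le\log2+L+\Pr[\mathcal G^c]\,nL+O(n^{2/3})
+\sum_{i\le r}\big(H(\mu_i)+H(K_i\mid\hat N_i)\big)\\
&\le\frac n\ell\,(1+o(1))\Delta_1+o_t(n),
\end{align*}
by Lemmas~\ref{lem:seg} and~\ref{lem:robust}. Hence
$U_W\ge L-(1+o(1))\Delta_1/\ell$. The result follows from $U_W\le C_W\le C$,
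Lemma~\ref{lem:est} and Theorem~\ref{thm:main}.
\end{proof}

We do not determine the order of the gap $C_W-U_W$ in the presence of noise.

\appendix
\section{Proof of Lemma~\ref{lem:ach}}\label{app:red}

We first compute the rate when the receiver sees $V$. Let $Q_w=\sum_kw(k)p_k$
and
\[
d(k)=\log(q-1)+\KL(p_k\|Q_w).
\]
Since $Q_w\ge w(k)p_k$, we have $0\le d(k)\le\log(q-1)-\log w(k)=O_t(k)$. The
identity $\log(q-1)+H(K)=L\,\E[K]-\KL(w\|P)$ shows that
\[
\E[d(K)]=\log(q-1)+I(K;Y_K)=J(w)\,\E[K].
\]

Let $K_1,K_2,\dots$ be the run lengths before the input is cut, and let $N$ be
the first index with $K_1+\dots+K_N\ge n$. The tail of $w$ is at most geometric,
so $\E[K_N]\le\E[\max_{i\le n}K_i]=O_t(\log n)$. Applying Wald's identity to
$K_i$ and to $d(K_i)$ gives
\begin{equation}\label{eq:wald}
\E\Big[\sum_{i<N}d(K_i)\Big]=nJ(w)+O_t(\log n).
\end{equation}
The last run of $X^n$ has length at most $K_N$. Thus~\eqref{eq:dual}
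and~\eqref{eq:sumruns}, with $Q'=Q_w$, give $I(X^n;V)\le nJ(w)+O_t(\log n)$.

Conversely, let $V^-$ be $V$ without its last entry. Fix a list with $r$ entries
and output lengths $y_1,\dots,y_r$. The variable $V^-$ equals this list only if
the first $r$ runs of the uncut sequence produce it. That event has probability
at most $(q-1)^{-r}\prod_iQ_w(y_i)$. Given $X^n$, the lengths in $V^-$ are
independent with laws $p_{K_i}$. Hence
\[
I(X^n;V)\ge I(X^n;V^-)\ge\E\Big[\sum_{i<N}d(K_i)\Big],
\]
and~\eqref{eq:wald} shows that $I(X^n;V)/n\to J(w)$.

It remains to remove the side information. We have
\[
0\le I(X^n;V)-I(X^n;Z)\le H(V\mid Z).
\]
Let $\delta=\Pr[R=0]=O(e^{-c\Lambda})$. If $\delta=0$, then $Z$ determines $V$.
Otherwise, modify $Z$ by inserting one marked copy of each deleted input symbol
in its proper place. The resulting string determines $V$. Let $D$ be the number
of deleted symbols. Given $Z$ and $D$, the number of possible marked strings is
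at most $\binom{|Z|+D}{D}q^D$. The function $(x,y)\mapsto x\log(eqy/x)$ is
concave, and we have $\E[D]=\delta n$ and $\E[|Z|]=Mn$. Therefore
\[
H(V\mid Z)\le\log(n+1)+\E\Big[D\log\frac{eq(|Z|+D)}{D}\Big]
\le\log(n+1)+\delta n\log\frac{eq(M+\delta)}{\delta}.
\]
After dividing by $n$ and letting $n\to\infty$, this is $O(e^{-c\Lambda})$ for
every input law. \qed

\end{document}
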